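\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\UTV}{\mathrm{UTV}}
\newcommand{\DTV}{\mathrm{DTV}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title[Central limit theorem for truncated variation]
{On the central limit theorem for truncated variation of general
diffusions and semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

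\begin{abstract}
The truncated variation $\TV^c$ of a path counts only the part of each
increment which exceeds a threshold $c>0$. \L ochowski and Mi\l o\'s proved
that for a diffusion with Lipschitz coefficients and positive volatility
$\TV^c(X,t)-\qv X_t/c$ converges, as $c\searrow0$, to a time-changed Brownian
motion. We determine what happens when these assumptions are dropped.

Firstly, we prove the central limit theorem for every one-dimensional
diffusion which is a semimartingale. The limit acquires an explicit
correction: the Lebesgue measure of the visited levels with zero local time,
plus a negative term for each spatial jump of the local time. This settles the
case of vanishing volatility, left open by those authors.

Secondly, we prove a central limit theorem for every c\`adl\`ag semimartingale.
The centering is a functional of the two-sided Skorohod map, and we simplify it
for several classes, including all L\'evy processes.

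Finally, we show that for a general continuous semimartingale
$\TV^c(X,t)-\qv X_t/c$ need not converge in law. For It\^o processes the
critical H\"older exponent of the volatility is $1/2$.
\end{abstract}

\keywords{Truncated variation, diffusions, semimartingales, local time,
stable convergence, Skorohod problem.}

\maketitle

\section{Introduction and results}

The \emph{truncated variation} of a c\`adl\`ag function $f$, introduced in
\cite{L08}, is
\[
\TV^c(f,[a;b]):=\sup_n\ \sup_{a\le t_1<\dots<t_n\le b}\
\sum_{i=1}^{n-1}\bigl(|f(t_{i+1})-f(t_i)|-c\bigr)_+ .
\]
Replacing the absolute value by the increment itself, or by its negative, gives
the upward and downward truncated variations $\UTV^c$ and $\DTV^c$. For $c>0$
all three are finite, and $\TV^c$ is the least total variation needed to follow
$f$ within distance $c/2$. We abbreviate $\TV^c(X,[0;t])$ to $\TV^c(X,t)$ and
study this process as $c\searrow0$.

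Let $X$ be a semimartingale on $(\Omega,\F,(\F_t),\PP)$, under the usual
conditions. Let $M$ be its continuous local martingale part and $C:=\qv M$. Put
$\tilde M_t:=12^{-1/2}B_{C_t}$, where $B$ is a Brownian motion on an extension
of the space, independent of $\F$. We call a family of processes $\Theta^c$ a
\emph{centering} for $X$ if, for every $T>0$, as $c\searrow0$,
\begin{multline}\label{eq:clt}
\Bigl(\UTV^c(X,t)-\tfrac12(\Theta^c_t+X_t-X_0),\
\DTV^c(X,t)-\tfrac12(\Theta^c_t-X_t+X_0),\ \TV^c(X,t)-\Theta^c_t\Bigr)\\
\longrightarrow(\tilde M_t,\tilde M_t,2\tilde M_t)
\end{multline}
stably in the Skorohod space $\mathcal D([0;T],\R^3)$. Stable convergence means
convergence in law jointly with any $\F$-measurable random variable. In these
terms the main theorem of \L ochowski and Mi\l o\'s \cite[Theorem~5]{LM} says
that $\qv X/c$ is a centering for the solution of
\begin{equation}\label{eq:sde}
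\dd X_t=\sigma(X_t)\,\dd W_t+b(X_t)\,\dd t
\end{equation}
when $\sigma,b$ are Lipschitz and $\sigma>0$.

The accompanying law of large numbers, $c\,\TV^c(X,t)\to C_t$, was later
extended to all c\`adl\`ag semimartingales by \L ochowski \cite{L15,L17}. The
closest work on the second order is that of \L ochowski and Ghomrasni
\cite{LG}, who related $\TV^c$ to the double Skorohod map and proved limit
theorems for integrated numbers of level crossings; see also \cite{Mi}. A time
change and a change of measure carry the Brownian result over to continuous
processes which are local martingales under a dominating measure, and we regard
that case as known (cf.\ \cite{LG}). L\'evy and self-similar processes, in
particular strictly stable ones, are studied in \cite{LM2}. Perez \cite{P1,P2}
considers the related number of bars in a persistence barcode. He obtains first
order asymptotics for continuous semimartingales and expansions of the mean for
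particular processes, including the reflected Brownian motion.

Our aim is a central limit theorem with no assumption on the coefficients. For
diffusions we obtain one with an explicit limit. For general semimartingales we
obtain one with a more involved centering, and we show that some such
complication cannot be avoided.

\subsection{Behavior as $c\searrow0$. Second order properties for all diffusions}

By a \emph{diffusion} we mean a time-homogeneous strong Markov family
$(\PP_x)_{x\in I}$ with continuous paths in an interval $I$ and infinite
lifetime. No regularity is assumed. There may be skew, sticky, reflecting and
absorbing points, and any set of points that can be passed in one direction
only.

For a continuous semimartingale, $L^x_t$ denotes the version of the local time
which is continuous in $t$ and c\`adl\`ag in $x$. Define
\[
\Phi(p,q):=pq\,\frac{\log p-\log q}{p-q}-\frac{p+q}{2},
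\]
extended by continuity to $[0;\infty)^2$. Thus $\Phi(p,p)=0$ and
$\Phi(p,0)=\Phi(0,p)=-p/2$. The function $\Phi$ is homogeneous of degree one.
It is negative off the diagonal, because the logarithmic mean exceeds the
geometric mean. Our main result is

\begin{thm}\label{thm:diff}
Let $X$ be a diffusion started at $x_0$ which is a semimartingale. Then
$\qv X/c+\Gamma$ is a centering, where
\begin{equation}\label{eq:Gamma}
\Gamma_t:=\Leb\bigl\{x\in X([0;t]):L^x_t=0\bigr\}
+\sum_{x\in\R}\Phi\bigl(L^x_t,L^{x-}_t\bigr),
\end{equation}
and the series converges absolutely. In particular, stably in
$\mathcal C([0;T],\R)$,
\[
\TV^c(X,t)-\frac{\qv X_t}{c}\longrightarrow 3^{-1/2}B_{\qv X_t}+\Gamma_t .
\]
\end{thm}

\begin{cor}\label{cor:diff}
\textup{(i)} For $X$ as above, $\qv X/c$ is a centering if and only if almost
surely, for all $t$, the function $x\mapsto L^x_t$ is continuous on $\R$ and
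positive almost everywhere on $X([0;t])$.

\textup{(ii)} Let $X$ solve \eqref{eq:sde}, where $\sigma$ is locally
$\frac12$-H\"older, $b$ is locally Lipschitz and both have at most linear
growth. Then $\Gamma_t=\Leb\bigl(\{\sigma=0\}\cap X([0;t])\bigr)$.
\end{cor}

\begin{rem}
In \cite[Remark~9]{LM} the case of vanishing $\sigma$ is left open, and it is
suggested that isolated zeros, or end points of intervals of zeros, may produce
a local time term. By (ii) this never happens for Lipschitz coefficients. It
does happen for rougher ones. The sticky Brownian motion
$\dd X=\ind{X>0}\dd W+\theta\ind{X=0}\dd t$ has $\Gamma=-L^0/2$. The skew
Brownian motion $X=W+\beta\ell$, where $\ell$ is the symmetric local time of
$X$ at zero and $0<|\beta|<1$, has
\[
\Gamma=\Bigl(\frac{1-\beta^2}{2\beta}\log\frac{1+\beta}{1-\beta}-1\Bigr)\ell .
\]
\end{rem}

\subsection{Behavior as $c\searrow0$. Second order properties for all semimartingales}

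Let $\mu$ be the jump measure of a semimartingale $X$ and $\nu$ its
compensator. We use the notation of \cite{JS} and the canonical decomposition
\[
X=X_0+M+A+x\ind{|x|\le1}*(\mu-\nu)+x\ind{|x|>1}*\mu ,
\]
in which $A$ is predictable and of finite variation. Let $Y=Y^c$ be the process
$X-X_0$ reflected in $[-c/2;c/2]$ (see Section~\ref{sec:prop}), and let
$Z=Z^c:=2Y/c\in[-1;1]$. Put $F_c(y):=y^2/c$ for $|y|\le c/2$ and
$F_c(y):=|y|-c/4$ otherwise. Finally, define
\begin{align*}
J_c(y,x)&:=F_c(y+x)-F_c(y)-F_c'(y)x,\\
G^c&:=\int_0^\cdot Z_{s-}\,\dd A_s+J_c(Y_-,x)\ind{|x|\le1}*\nu,\\
\Xi&:=|x|\ind{|x|\le1}*(\mu-\nu)+|x|\ind{|x|>1}*\mu .
\end{align*}
The process $G^c$ is predictable and of finite variation. The process $\Xi$ is
the compensated sum of the absolute values of the jumps and does not depend on
$c$. We write $\to^u$ for uniform convergence on compacts in probability.

\begin{thm}\label{thm:all}
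\textup{(i)} For every semimartingale, $C/c+G^c+\Xi$ is a centering.

\textup{(ii)} Let $X$ and $\Gamma$ be continuous. Then $\qv X/c+\Gamma$ is a
centering if and only if $\int_0^\cdot Z\,\dd A\to^u\Gamma$.
\end{thm}

The next theorem removes the reflected process from the centering. For
continuous $X$ we need some notation. Let $E_+$ be the set of times $t$ such
that $X_s<X_t=\max_{[s;t]}X$ for some $s<t$, and let $E_-$ be the same set for
$-X$. Put
\[
\lambda^x:=L^x+L^{x-},\qquad p^x:=\dd L^x/\dd\lambda^x,\qquad q^x:=1-p^x .
\]
Let $\mathcal J$ be the set of levels $x$ with $\PP(L^x\not\equiv L^{x-})>0$.
It is countable, by \eqref{eq:jumpL} below.

\begin{thm}\label{thm:explicit}
In each of the following cases $\Theta^c$ is a centering.
\begin{enumerate}
\item[(a)] $X=X_0+M+A'+\sum_{s\le\cdot}\Delta X_s$, where the jumps are locally
summable and $A'$ is continuous with $\dd A'\ll\dd C$. Here
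$\Theta^c=C/c+\sum_{s\le\cdot}|\Delta X_s|$.

\item[(b)] $X$ is a semimartingale with independent increments, for example any
L\'evy process. Here $\Theta^c=C/c+\E G^c+\Xi$. If $|x|\ind{|x|>1}*\nu$ is
finite, one may also take $\Theta^c=\E\,\TV^c(X,\cdot)+|x|*(\mu-\nu)$.

\item[(c)] $\dd X_t=b_t\,\dd t+\sigma_t\,\dd W_t$, where either $\sigma^2$ is a
semimartingale or $\sigma$ has locally $\frac12$-H\"older paths. Here
$\Theta^c=\qv X/c+\int_0^\cdot|b_s|\ind{\sigma_s=0}\,\dd s$.

\item[(d)] $X$ is continuous and $A=A^0+A^++A^-$, with continuous summands of
finite variation started at $0$. The measures $\dd A^\pm$ are carried by
$E_\pm$ and, for each $x$, a.s.\ do not charge $\{X=x\}$. Moreover
$\dd A^0\ll\int\pi(\dd x)\,\dd\lambda^x$ for a deterministic $\sigma$-finite
measure $\pi$. Here
\[
\Theta^c=\frac{\qv X}{c}+A^+-A^-
+\sum_{x\in\mathcal J}\int_0^\cdot\Phi(p^x_s,q^x_s)\,\dd\lambda^x_s .
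\]
\end{enumerate}
\end{thm}

\begin{rem}
Case (a) includes every It\^o process with non-vanishing volatility, with no
regularity of the coefficients. In case (b) the term $C/c+\E G^c$ is
deterministic. Case (d) needs no Markov property and is the main step towards
Theorem~\ref{thm:diff}. For non-summable jumps and dependent increments we have
nothing more explicit than Theorem~\ref{thm:all}. We do not study the rate of
convergence in \eqref{eq:clt}.
\end{rem}

\subsection{A process without a second order limit}

One might hope that $\TV^c(X,t)-\qv X_t/c$ converges for every continuous
semimartingale. It is always tight, by \eqref{eq:dec} below, but convergence
can fail even for a Gaussian Markov process.

\begin{thm}\label{thm:counter}
There is a bounded deterministic function $\sigma\ge0$, H\"older continuous of
every order smaller than $1/2$, such that for
$X_t:=t+\int_0^t\sigma(s)\,\dd W_s$ the variables $\TV^c(X,1)-\qv X_1/c$ do not
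converge in law as $c\searrow0$.
\end{thm}

\begin{rem}
Thus time-homogeneity cannot be dropped from Theorem~\ref{thm:diff}, and the
exponent $1/2$ in Theorem~\ref{thm:explicit}(c) is optimal. In our example
$\qv X$ is strictly increasing. A time change therefore gives a counterexample
which is a Brownian motion plus a deterministic continuous increasing function.
\end{rem}

\begin{rem}
The proofs do not use the renewal structure of \cite{LM}. As in
\cite{LG,L17}, we start from the Skorohod map. It\^o's formula then shows that
the fluctuations of a continuous $X$ are $\int Z\,\dd M+\int Z\,\dd A$, up to
$O(c)$. With respect to $\dd C$ the process $Z$ is asymptotically uniform on
$[-1;1]$, which explains the variance $1/3$. The main work is to find the mean
of $Z$ with respect to a singular drift. For this we combine the decomposition
of the play operator into relays, classical in the theory of hysteresis
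\cite{V}, with an application of Tanaka's formula in the spirit of El Karoui
\cite{EK}.
\end{rem}

Section~\ref{sec:prop} collects pathwise facts. Theorems~\ref{thm:all},
\ref{thm:explicit}, \ref{thm:diff} and~\ref{thm:counter} are proved, in this
order, in Sections~\ref{sec:all}--\ref{sec:counter}.

\section{Properties of the truncated variation}\label{sec:prop}

We fix $T>0$ from now on. By \cite[Section~2]{LM}, for every c\`adl\`ag $f$,
\[
\TV^c=\UTV^c+\DTV^c,\qquad
\bigl|\UTV^c(f,t)-\DTV^c(f,t)-f(t)+f(0)\bigr|\le c .
\]
Hence it is always enough to check the last coordinate of \eqref{eq:clt}.

\subsection{The Skorohod problem}

Let $f$ be c\`adl\`ag and $|y|\le c/2$. There is a unique c\`adl\`ag triple
$(Y,U,D)$ with
\[
Y=y+f-f(0)-U+D\in[-c/2;c/2],
\]
where $U,D$ are non-decreasing and start at $0$, $\dd U$ is carried by
$\{Y=c/2\}$ and $\dd D$ by $\{Y=-c/2\}$. It is a measurable, non-anticipating
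function of $(y,f)$; see \cite{BKR,KLRS}. We take $y=0$ unless stated
otherwise, and put $V:=U+D$, $Z:=2Y/c$. The following is
\cite[Lemma~5.1]{L14} when $y=0$.

\begin{fact}\label{fact:V}
For every $y$ and $t$ we have $\TV^c(f,t)\le V_t\le\TV^c(f,t)+c$.
\end{fact}

\begin{proof}
The first inequality follows from $|f(t)-f(s)|-c\le V_t-V_s$. For the second we
may assume $V_t>0$. Since $Y$ is c\`adl\`ag, $[0;t]$ splits into consecutive
intervals $I_1,\dots,I_n$ on each of which $Y$ visits exactly one barrier, the
barriers alternating. Choose a visiting time $t_i\in I_i$ after which $V$ gains
less than $\epsilon$ in $I_i$. Then $|f(t_1)-f(0)|\ge\dd V(I_1)-\epsilon$, and
$|f(t_i)-f(t_{i-1})|-c\ge\dd V(I_i)-2\epsilon$ for $i\ge2$. Sum these
inequalities and let $\epsilon\to0$.
\end{proof}

\subsection{Relays}

Let $f$ be continuous and $a\in\R$. Consider the last visit of $f$ to the
complement of $(a;a+c)$ during $[0;t]$. Put $\vartheta^a_t:=1$ if it was in
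$(-\infty;a]$ and $\vartheta^a_t:=-1$ if it was in $[a+c;\infty)$. If there was
no such visit, put $\vartheta^a_t:=1$ when $f(0)\le a+c/2$ and
$\vartheta^a_t:=-1$ otherwise. The function $t\mapsto\vartheta^a_t$ is
right-continuous. It has finitely many jumps on compacts, and they occur only
when $f\in\{a,a+c\}$.

\begin{fact}\label{fact:relay}
We have $Z_t=\int_0^1\vartheta_t^{f(t)-rc}\,\dd r$. In particular,
\begin{equation}\label{eq:up}
f(s)\le f(t)-c\ \text{ and }\ \max_{[s;t]}f\le f(t)+\epsilon c\ \text{ for some }s<t
\quad\Longrightarrow\quad Z_t\ge1-2\epsilon ,
\end{equation}
and symmetrically for $-f$.
\end{fact}

\begin{proof}
The function $P:=f-Y=f(0)+U-D$ increases only when $P=f-c/2$. Suppose that
$\vartheta^a_t=1$. Then $P\le a+c/2$ at the time of the last visit (or at time
$0$), and afterwards $f<a+c$. Hence $P_t\le a+c/2$. Similarly,
$\vartheta^a_t=-1$ implies $P_t\ge a+c/2$. So
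$\vartheta_t^{f(t)-rc}=\sgn(Y_t+c/2-rc)$ for all but one $r$, and the integral
equals $2Y_t/c$. In the situation of \eqref{eq:up} the integrand is $1$ for
$0<r<1-\epsilon$.
\end{proof}

\subsection{Changing the integrator}

\begin{lem}\label{lem:weak}
Let $m$ be a finite random measure on $[0;T]$ without atoms, and let $H^c,H$ be
uniformly bounded measurable processes. Suppose that
$\int_0^tH^c\,\dd m\to\int_0^tH\,\dd m$ in probability for each $t$. Then
$\int_0^\cdot H^c\,\dd A'\to^u\int_0^\cdot H\,\dd A'$ for every continuous
process $A'$ of finite variation with $\dd A'\ll m$.
\end{lem}

\begin{proof}
Every sequence $c\searrow0$ has a subsequence along which the assumed
convergence holds a.s.\ for all rational $t$ and for $t=T$. For a fixed
$\omega$, approximate $1_{[0;t]}\,\dd A'/\dd m$ in $L^1(m)$ by step functions
with rational jump times. This gives convergence for each $t$. It is uniform by
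equicontinuity.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

\subsection{The basic decomposition}

Let $f\in C^1(\R)$ be of class $C^2$ on $[-c/2;c/2]$ and affine on each of the
two complementary half-lines. Then
\begin{multline}\label{eq:ito}
f(Y_t)+f'(\tfrac c2)U_t-f'(-\tfrac c2)D_t
=f(Y_0)+\int_0^tf'(Y_-)\,\dd X+\frac12\int_0^tf''(Y)\,\dd C\\
+\sum_{s\le t}\bigl[f(Y_{s-}+\Delta X_s)-f(Y_{s-})-f'(Y_{s-})\Delta X_s\bigr].
\end{multline}
This is It\^o's formula for $f(Y)$, with $\dd Y=\dd X-\dd U+\dd D$. Indeed, the
continuous parts of $U$ and $D$ grow only at the barriers. At a jump
$Y_-+\Delta X=Y+\Delta U-\Delta D$, so that
$f(Y_-+\Delta X)=f(Y)+f'(\frac c2)\Delta U-f'(-\frac c2)\Delta D$.

Put $\delta_c(y,x):=F_c(y+x)-F_c(y)$. The derivative $F_c'$ is bounded by $1$
and $(2/c)$-Lipschitz, and $F_c(y)\ge|y|-c/4$. Hence, for $|y|\le c/2$,
\begin{equation}\label{eq:bounds}
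0\le J_c(y,x)\le\frac{x^2}{c}\wedge2|x|,\qquad
0\le|x|-\delta_c(y,x)\le c\wedge2|x| .
\end{equation}
Taking $f=F_c$ in \eqref{eq:ito} and using Fact~\ref{fact:V} we get
\begin{equation}\label{eq:dec}
\TV^c(X,t)=\frac{C_t}{c}+\int_0^tZ_-\,\dd X
+\sum_{s\le t}J_c(Y_{s-},\Delta X_s)+e^c_t,\qquad|e^c_t|\le2c .
\end{equation}
We insert the canonical decomposition of $X$ and compensate
$J_c(Y_-,x)\ind{|x|\le1}*\mu$, which is locally integrable by
\eqref{eq:bounds}. The result is
\begin{equation}\label{eq:dec2}
\TV^c(X,\cdot)=C/c+G^c+N^c+\Xi^c+e^c,
\end{equation}
where
\[
N^c:=\int_0^\cdot Z_-\,\dd M,\qquad
\Xi^c:=\delta_c(Y_-,x)\ind{|x|\le1}*(\mu-\nu)+\delta_c(Y_-,x)\ind{|x|>1}*\mu .
\]
These identities hold for any starting point $y$ of $Y$.

The compensated part of $\Xi^c-\Xi$ has predictable quadratic variation at most
$(c^2\wedge4x^2)\ind{|x|\le1}*\nu$, by \cite[II.1.33]{JS}, and this tends to
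$0$. The other part is at most $c$ times the number of jumps larger than $1$.
By Lenglart's inequality $\Xi^c\to^u\Xi$. So part (i) of the theorem follows
from Lemma~\ref{lem:mart} below.

\subsection{Proof for the martingale part}

\begin{lem}\label{lem:equi}
Let $A'$ be continuous and of finite variation, with $\dd A'\ll\dd C$. Then
$\int_0^\cdot Z\,\dd A'\to^u0$ and $\int_0^\cdot Z^2\,\dd A'\to^uA'/3$, where
we take $A'_0=0$.
\end{lem}

\begin{proof}
Let $\phi(z)=z$ or $\phi(z)=z^2-1/3$. Since $\int_{-1}^1\phi=0$, there is a
function $g$ with $g''=\phi$ on $[-1;1]$ and $g'(\pm1)=0$. Extend it by
constants and apply \eqref{eq:ito} to $f(y):=(c/2)^2g(2y/c)$. The terms with
$U$ and $D$ vanish. We have $f=O(c^2)$ and $f'=O(c)$, so
$\int f'(Y_-)\,\dd X\to^u0$. The terms of the sum are
$O(|\Delta X|^2\wedge c|\Delta X|)$, so the sum tends to $0$ by dominated
convergence. Thus $\int\phi(Z)\,\dd C\to^u0$, and Lemma~\ref{lem:weak} applies.
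\end{proof}

\begin{lem}\label{lem:mart}
We have $N^c\to3^{-1/2}B_C=2\tilde M$ stably in $\mathcal C([0;T],\R)$.
\end{lem}

This follows from Lemma~\ref{lem:equi} by Jacod's criterion
\cite[Section~IX.7]{JS}. We give the short argument.

\begin{proof}
By stopping the integrator $M$ we may assume that $C_T$ is bounded. The
increments of $\qv{N^c}$ are dominated by those of $C$, so the family $N^c$ is
tight. Fix a step function $h$ and put
\[
\mathcal E^c_t:=\exp\Bigl(i\int_0^th\,\dd N^c+\frac12\int_0^th^2Z^2\,\dd C\Bigr).
\]
These martingales are uniformly bounded and tight in the space of continuous
functions. For a bounded variable $\eta$ and $\eta_t:=\E(\eta|\F_t)$ we have
\[
\E\,\eta\mathcal E^c_T=\E\eta+i\,\E\int_0^T\mathcal E^chZ\,\dd\qv{M,\eta}.
\]
By the Kunita--Watanabe inequality, $\dd\qv{M,\eta}\ll\dd C$ and the total
variation of $\qv{M,\eta}$ is integrable. So $\int hZ\,\dd\qv{M,\eta}\to^u0$ by
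Lemma~\ref{lem:equi}. By tightness, $\mathcal E^c$ is uniformly close to its
discretization on a fine fixed grid, with high probability and uniformly in
small $c$. Hence the last integral tends to $0$ in probability, and by
domination in $L^1$. Thus $\E\,\eta\mathcal E^c_T\to\E\eta$. Now replace $\eta$
by $\eta\exp(-\frac16\int_0^Th^2\,\dd C)$ and use Lemma~\ref{lem:equi} again:
\[
\E\,\eta\exp\Bigl(i\int_0^Th\,\dd N^c\Bigr)\longrightarrow
\E\,\eta\exp\Bigl(-\frac16\int_0^Th^2\,\dd C\Bigr).
\]
This is the stable convergence of the finite-dimensional distributions.
\end{proof}

\subsection{Proof of part (ii)}

For continuous $X$ we have $\Xi=0$ and $G^c=\int Z\,\dd A$, so the condition is
sufficient by (i). Conversely, let $C/c+\Gamma$ be a centering. Let $A^s$ be the
part of $A$ which is singular with respect to $\dd C$. By Lemma~\ref{lem:equi}
we may replace $G^c$ by $R^c:=\int Z\,\dd A^s$.

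The family $(N^c,R^c)$ is tight. So every sequence $c\searrow0$ has a
subsequence along which it converges stably to some $(N,R)$
\cite[Theorem~3.4]{HL}, and $|\dd R|\le|\dd A^s|$. Conditionally on $\F$, both
$N$ and $N+R-\Gamma$ have the law of $2\tilde M$. Hence $\Gamma=\E(R|\F)$, so
that $|\dd\Gamma|\le|\dd A^s|$. Moreover, a.s.\ for all step functions $h$ with
rational data,
\[
\E\Bigl[\Bigl(\int_0^Th\,\dd(R-\Gamma)\Bigr)^2\Bigm|\F\Bigr]
\le\frac43\int_0^Th^2\,\dd C .
\]
Fix $\omega$ and $t$, and choose a $\dd C$-null subset of $[0;t]$ which carries
$\dd A^s$ there. Let $h$ tend to its indicator in $L^2(\dd C+|\dd A^s|)$. We
obtain $R_t=\Gamma_t$. Stable convergence to an $\F$-measurable limit is
convergence in probability, so $R^c\to^u\Gamma$. \qed

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

\subsection{Proof for summable jumps}

In case (a), formula \eqref{eq:dec} reads
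\[
\TV^c(X,\cdot)=C/c+N^c+\int_0^\cdot Z\,\dd A'
+\sum_{s\le\cdot}\delta_c(Y_{s-},\Delta X_s)+e^c .
\]
The sum converges uniformly to $\sum_{s\le\cdot}|\Delta X_s|$ by
\eqref{eq:bounds}. Lemmas~\ref{lem:equi} and~\ref{lem:mart} finish the proof.

\subsection{Proof for independent increments}

In case (b) the increments of $X$ after time $t$ are independent of $\F_t$, and
$A$, $C$, $\nu$ are deterministic \cite[II.4.15]{JS}. We have to show that
$\tilde G:=G^c-\E G^c\to^u0$. By \eqref{eq:bounds} the total variation of $G^c$
on $[0;T]$ is bounded by the constant
\[
\gamma_c:=|A|_T+\bigl((x^2/c)\wedge2|x|\bigr)\ind{|x|\le1}*\nu_T ,
\]
where $|A|$ is the variation process. Dominated convergence gives
$c\gamma_c\to0$.

Let $u(t,y)$ be the expectation of $G^c_T-G^c_t$ when $Y$ is started from $y$
at time $t$. By uniqueness in the Skorohod problem,
$\E(G^c_T-G^c_t|\F_t)=u(t,Y_t)$. Write \eqref{eq:dec2} on $[t;T]$ for two
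starting points $y,y'$, subtract, and take expectations. The terms $\TV^c$ and
$C/c$ cancel, and the martingales are square integrable with mean zero. By
\eqref{eq:bounds},
\[
|u(t,y)-u(t,y')|\le kc,\qquad k:=4+\nu([0;T]\times\{|x|>1\}).
\]
So the bounded martingale $\tilde N_t:=\E(\tilde G_T|\F_t)$ satisfies
$|\tilde N-\tilde G|\le kc$. The process $\tilde G$ is predictable, has
variation at most $2\gamma_c$, and
$\int_0^T\tilde G_-\,\dd\tilde G\le\tilde G_T^2/2$. Therefore
\[
\E\tilde G_T^2=\E\tilde N_T\tilde G_T=\E\int_0^T\tilde N_-\,\dd\tilde G
\le\tfrac12\E\tilde G_T^2+2kc\gamma_c .
\]
Thus $\E\tilde G_T^2\to0$, and Doob's inequality for $\tilde N$ gives
$\tilde G\to^u0$.

If $|x|\ind{|x|>1}*\nu$ is finite, then \eqref{eq:dec2} and \eqref{eq:bounds}
give $\E\,\TV^c(X,\cdot)=C/c+\E G^c+|x|\ind{|x|>1}*\nu+O(c)$. This yields the
second centering.

\subsection{Proof for It\^o processes}

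In case (c) put $\beta:=b\ind{\sigma=0}$. Since $(b-\beta)\,\dd s\ll\dd C$, by
Theorem~\ref{thm:all} and Lemma~\ref{lem:equi} it suffices to prove that
$\int Z\beta\,\dd s\to^u\int|\beta|\,\dd s$. Let $m$ be the restriction of
$\dd t\otimes\PP$ to $\{(t,\omega):t\le T,\ \sigma_t=0\}$.

We first claim that $h^{-1}\sup_{[t;t+h]}\sigma^2$ is bounded in $m$-measure as
$h\searrow0$. This is clear in the H\"older case. In the other case
$v:=\sigma^2\wedge1$ is a bounded, hence special, semimartingale. After
localization it is the sum of a martingale and a process $H$ of integrable
variation. Optional stopping at the first passage of $v$ above $kh<1$ gives
\[
kh\,\PP\Bigl(v_t=0,\ \sup_{[t;t+h]}v>kh\Bigr)\le\E\bigl(|H|_{t+h}-|H|_t\bigr).
\]
The integral of the right side over $t\le T$ is at most $h\,\E|H|_{T+1}$, which
proves the claim.

For $m$-almost every $(t,\omega)$, the time $t$ is a density point of
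$\{\sigma=0\}$ and a Lebesgue point of $b$. With the claim, the first property
gives $h^{-2}\int_t^{t+h}\sigma^2\,\dd s\to0$ in $m$-measure. Lenglart's
inequality and the second property then give
\[
h^{-1}\sup_{s\le h}|X_{t+s}-X_t-b_ts|\to0\quad\text{in $m$-measure.}
\]
Fix $k$ and take $h=kc$. By \eqref{eq:up}, $Z_{t+h}\to\sgn b_t$ in $m$-measure
on $\{|b_t|>2/k\}$. Hence
\[
\int_0^T\bigl|Z_{t+h}\beta_t-|\beta_t|\bigr|\,\dd t\le4T/k+o_{\PP}(1).
\]
Translations are continuous in $L^1$, so
$\int_0^\cdot Z_t\beta_t\,\dd t-\int_0^\cdot Z_{t+h}\beta_t\,\dd t\to^u0$. It
remains to let $k\to\infty$.

\subsection{Proof for drifts given by local times}

For a continuous semimartingale, \cite[Theorem~VI.1.7]{RY} states that a.s.,
for all $x$ and $t$,
\begin{equation}\label{eq:jumpL}
L^x_t-L^{x-}_t=2\int_0^t\ind{X_s=x}\,\dd A_s .
\end{equation}
In particular $\dd\lambda^x$ is carried by $\{X=x\}$. For $p,q\ge0$ with
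$p+q>0$ define
\[
\kappa(p,q):=\int_0^1\frac{(1-r)q-rp}{(1-r)q+rp}\,\dd r\in[-1;1].
\]
The substitution $w=(1-r)q+rp$ shows that
\begin{equation}\label{eq:kappa}
\kappa(p,p)=0,\qquad\tfrac12(p-q)\,\kappa(p,q)=\Phi(p,q).
\end{equation}
The following lemma is the key to Theorem~\ref{thm:diff}.

\begin{lem}\label{lem:level}
For every continuous semimartingale and every $x$, $t$,
\[
\int_0^tZ_s\,\dd\lambda^x_s\longrightarrow
\int_0^t\kappa(p^x_s,q^x_s)\,\dd\lambda^x_s\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
Fix $r\in(0;1)$, and let $a:=x-rc$ and $\vartheta:=\vartheta^a$. Consider the
tent function
\[
\psi(w):=\bigl(\min\{(1-r)(w-a),\,r(a+c-w)\}\bigr)_+ .
\]
Its second derivative consists of the masses $1-r$, $-1$, $r$ at the points
$a$, $x$, $a+c$. The relay $\vartheta$ jumps only when $\psi(X)=0$, so
$\dd(\vartheta\psi(X))=\vartheta\,\dd\psi(X)$. It equals $1$ on $\{X=a\}$ and
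$-1$ on $\{X=a+c\}$. The It\^o--Tanaka formula therefore gives
\[
\vartheta_t\psi(X_t)-\vartheta_0\psi(X_0)
=\int_0^t\vartheta\,\psi'_-(X)\,\dd X
+\frac12\Bigl((1-r)L^a_t-rL^{a+c}_t-\int_0^t\vartheta\,\dd L^x\Bigr).
\]
Let $c\searrow0$. The left side is $O(c)$, while $L^a_t\to L^{x-}_t$ and
$L^{a+c}_t\to L^x_t$. We have $|\psi'_-|\le1_{[x-c;x+c]}$, and $\dd C$ does not
charge $\{X=x\}$. So the integral with respect to $M$ tends to $0$ in
probability. By dominated convergence, so does the integral with respect to
$\ind{X\ne x}\dd A$. Since $\psi'_-(x)=1-r$, formula \eqref{eq:jumpL} shows that
the rest of the first integral equals
$\frac{1-r}2\int_0^t\vartheta\,(\dd L^x-\dd L^{x-})$. Altogether,
\[
\int_0^t\vartheta\,\bigl(r\,\dd L^x+(1-r)\,\dd L^{x-}\bigr)\longrightarrow
(1-r)L^{x-}_t-rL^x_t
\]
in probability. The integrator on the left is equivalent to $\dd\lambda^x$, so
by Lemma~\ref{lem:weak}
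\[
\int_0^t\vartheta^{x-rc}\,\dd\lambda^x\longrightarrow
\int_0^t\frac{(1-r)q^x-rp^x}{(1-r)q^x+rp^x}\,\dd\lambda^x .
\]
Both sides are bounded by $\lambda^x_t$. Integrate over $r$ and use
Fact~\ref{fact:relay}.
\end{proof}

We now prove (d). If $t\in E_\pm$, then $Z_t=\pm1$ for all small $c$, by
\eqref{eq:up}. Hence $\int Z\,\dd A^\pm\to^u\pm A^\pm$.

We may replace $\pi$ by an equivalent finite measure. Since
$\sup_x\lambda^x_T<\infty$, the process $\Lambda:=\int\lambda^x\,\pi(\dd x)$ is
then finite and continuous. Put $\kappa_s:=\kappa(p^x_s,q^x_s)$ if
$X_s=x\in\mathcal J$, and $\kappa_s:=0$ if $X_s\notin\mathcal J$. For
$x\notin\mathcal J$ the limit in Lemma~\ref{lem:level} is zero, by
\eqref{eq:kappa}. Integrating that lemma with respect to $\pi$, by dominated
convergence, we get $\int_0^tZ\,\dd\Lambda\to\int_0^t\kappa\,\dd\Lambda$ in
probability. By Lemma~\ref{lem:weak}, \eqref{eq:jumpL} and \eqref{eq:kappa},
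\[
\int_0^\cdot Z\,\dd A^0\to^u\int_0^\cdot\kappa\,\dd A^0
=\sum_{x\in\mathcal J}\int_0^\cdot\kappa\,\ind{X=x}\,\dd A
=\sum_{x\in\mathcal J}\int_0^\cdot\Phi(p^x,q^x)\,\dd\lambda^x .
\]
The series converges absolutely because $|\kappa|\le1$. Theorem~\ref{thm:all}
concludes the proof. \qed

\section{Proof of Theorem \ref{thm:diff}}\label{sec:diff}

We will verify the assumptions of Theorem~\ref{thm:explicit}(d). Let $K_+$ be
the set of $x\in I$ such that $\PP_x(X_t\ge x\text{ for all }t)=1$, and define
$K_-$ with the opposite inequality. The set $K_+$ is closed under increasing
limits in $I$, and $K_-$ under decreasing ones, so both are Borel. Put
$K:=K_+\cup K_-$ and $\mathcal R:=I\setminus K$.

We use the following classical facts; see \cite[Chapters~3 and~4]{IM} and
\cite[Section~VII.3]{RY}. The set $\mathcal R$ is open. Within a component $O$
of $\mathcal R$, every point is reached from every other with positive
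probability. The component carries a continuous, strictly increasing scale
function $S$: if $X$ starts in a compact subinterval of $O$, then the exit time
$\tau$ from its interior is a.s.\ finite and $S(X_{t\wedge\tau})$ is a
martingale.

\subsection{Proof for singular levels}

A set of reals has only countably many points which are isolated from one side.
So there is a countable set $Q\subset K$ such that, for each sign, every point
of $K'_\pm:=K_\pm\setminus Q$ is a limit from both sides of points of
$K_\pm\cap Q$. We include $x_0$ in $Q$ if $x_0\in K$. By the strong Markov
property, a.s.\ the path never goes below a point of $K_+\cap Q$ after visiting
it.

Let $\bar X$ be the running maximum and let $x\in K'_+$. If $X_t=x$, then
$x>x_0$ and $\bar X_t=x$, since otherwise the path would have come down through
a point of $K_+\cap Q$ lying above $x$. If $\bar X_t=x$, then $X_t=x$, since
the path has visited points of $K_+\cap Q$ arbitrarily close to $x$ from below.
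Consequently,
\[
\{X\in K'_+\}=\{\bar X\in K'_+\}\subset E_+ .
\]
For every bounded Borel function $\phi$ we have the balayage formula
\cite[Section~VI.4]{RY}
\[
\phi(\bar X_t)(\bar X_t-X_t)=\int_0^t\phi(\bar X)\,\dd(\bar X-X).
\]
For $\phi=1_{K'_+}$ the left side vanishes, so
\begin{equation}\label{eq:shunt}
\int_0^t1_{K'_+}(X)\,\dd X=\int_0^t1_{K'_+}(\bar X)\,\dd\bar X
=\Leb\bigl(K_+\cap X([0;t])\bigr).
\end{equation}
The right side has finite variation. Hence $\int1_{K'_+}(X)\,\dd C=0$, and
\eqref{eq:shunt} equals $A^+_t:=\int_0^t1_{K'_+}(X)\,\dd A$. The measure
$\dd A^+$ is carried by $E_+$ and, by \eqref{eq:shunt}, charges no level set of
$X$.

The same argument applies to $A^-:=\int1_{K'_-}(X)\,\dd A$. Visited points of
$K'_+$ lie above $x_0$ and those of $K'_-$ below it. Using also the occupation
formula, we conclude that
\begin{equation}\label{eq:K}
A^+_t-A^-_t=\Leb\bigl(K\cap X([0;t])\bigr),\qquad
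L^x_t=0\ \text{ for a.e. }x\in K .
\end{equation}
By \eqref{eq:jumpL}, a.s.\ $L^x\equiv L^{x-}$ for all $x\in K\setminus Q$.

For $x\in Q$, formula \eqref{eq:jumpL} gives $\ind{X=x}\dd A\ll\dd\lambda^x$. If
$x\in Q\cap K_+$, then $L^{x-}\equiv0$: it cannot grow before the first visit
to $x$, and afterwards the path stays in $[x;\infty)$. Likewise $L^x\equiv0$
for $x\in Q\cap K_-$. In both cases $(p^x,q^x)$ is constant.

\subsection{Proof for regular levels}

Let $O$ be a component of $\mathcal R$ which is visited with positive
probability, and let $g:=S^{-1}$. The next lemma is a local form of a theorem
of \c{C}inlar, Jacod, Protter and Sharpe \cite[Section~5]{CJPS}. We prove it
because we assume the semimartingale property for one starting point only.

\begin{lem}\label{lem:dc}
The distribution $g''$ is a locally finite signed measure on $S(O)$.
\end{lem}

\begin{proof}
Fix $[a_1;a_2]\subset O$ and a point in its interior. This point is visited
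with positive probability. We condition on this event and take the first visit
as the origin of time; $X$ remains a semimartingale. Normalize $S(X_0)=0$. Let
$\tau$ be the exit time from $(a_1;a_2)$, let $\xi:=S(X_{\cdot\wedge\tau})$,
and let $\ell^u$ be the local time of $\xi$. Fix a compact interval
$\Sigma\subset(S(a_1);S(a_2))$ and put
$\rho:=\tau\wedge\inf\{t:|M_t|+|A|_t\ge n\}$. By Tanaka's formula,
$\E\ell^u_\rho=\E|\xi_\rho-u|-|u|$. As $n\to\infty$ this converges uniformly to
$\E\ell^u_\tau$, which is continuous and positive on $\Sigma$. Fix $n$ so that
$\E\ell^u_\rho\ge\epsilon>0$ on $\Sigma$.

For small $h>0$ let $\tau_0:=0$ and
$\tau_{j+1}:=\inf\{t>\tau_j:|\xi_t-\xi_{\tau_j}|=h\}$. For
$u\in\Sigma\cap h\mathbb Z$ let $n_u$ be the number of $j$ for which the event
$\{\tau_j<\rho,\ \xi_{\tau_j}=u\}$ occurs. On this event
\[
\E(\ell^u_{\tau_{j+1}}-\ell^u_{\tau_j}|\F_{\tau_j})=h,\qquad
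\E(X_{\tau_{j+1}}-X_{\tau_j}|\F_{\tau_j})=\tfrac12\bigl(g(u+h)-2g(u)+g(u-h)\bigr).
\]
The process $\ell^u$ grows only during steps which start at $u$, so
$h\,\E n_u\ge\epsilon$. Since $M$ stopped at $\rho$ is a bounded martingale,
the second conditional expectation is at most, in absolute value,
\[
\E\bigl(|A|_{\tau_{j+1}\wedge\rho}-|A|_{\tau_j}
+(a_2-a_1)\ind{\rho<\tau_{j+1}}\bigm|\F_{\tau_j}\bigr).
\]
Summing over $j$ and $u$ and taking expectations we obtain
\[
\sum_{u\in\Sigma\cap h\mathbb Z}\frac{|g(u+h)-2g(u)+g(u-h)|}{h}
\le\frac2\epsilon\,(n+a_2-a_1).
\]
Thus the piecewise linear interpolations of $g$, which converge uniformly to
$g$, have second derivatives of bounded total mass on $\Sigma$.
\end{proof}

The set $\{t>0:X_t\in O\}$ is covered by countably many intervals $[r;\tau)$.
Here $r$ is rational, $X_r\in(a_1;a_2)$ for some rational
$[a_1;a_2]\subset O$, and $\tau$ is the next exit from $(a_1;a_2)$. On such an
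interval $X=g(\xi)$, where $\xi$ is a continuous martingale. Its local time
$\ell^u_t$ is jointly continuous. By Lemma~\ref{lem:dc} and the It\^o--Tanaka
formula,
\begin{equation}\label{eq:regA}
\dd A=\frac12\int g''(\dd u)\,\dd\ell^u,\qquad\dd C=g'(\xi)^2\,\dd\qv\xi .
\end{equation}
Comparing the occupation formulas for $X$ and $\xi$ gives
$\dd L^{g(u)}=g'(u)\,\dd\ell^u$ for a.e.\ $u$ with $g'(u)>0$. Such $u$ are
dense, because $g$ is strictly increasing and locally absolutely continuous.
Taking one-sided limits we get, for all $u$,
\begin{equation}\label{eq:regL}
\dd L^{g(u)}=g'(u+)\,\dd\ell^u,\qquad\dd L^{g(u)-}=g'(u-)\,\dd\ell^u .
\end{equation}
We draw three conclusions.

Firstly, the derivative of a function of bounded variation gives no mass to the
set of its continuity points at which it vanishes
\cite[Proposition~3.92(c)]{AFP}. Applied to $g'$, this shows that
$g'(u+)+g'(u-)>0$ for $|g''|$-a.e.\ $u$. Let $\pi_O$ be the image of $|g''|$
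under $g$. By \eqref{eq:regA} and \eqref{eq:regL},
\[
1_O(X)\,\dd A\ll\int\pi_O(\dd x)\,\dd\lambda^x .
\]

Secondly, for $x\in O$ the pair $(p^x,q^x)$ is constant. Also, a.s.\
$L^x\equiv L^{x-}$ for all $x\in O$ other than the countably many images of the
jump points of $g'$.

Thirdly,
\begin{equation}\label{eq:pos}
L^x_t>0\quad\text{for a.e. }x\in O\cap X([0;t]).
\end{equation}
Indeed, let $x=g(u)$ be an interior point of $X([0;t])$. Then on one of our
intervals, before time $t$, the martingale $\xi$ takes values on both sides of
$u$. The local time of a continuous martingale is positive at all interior
points of its range; this follows from the Dambis--Dubins--Schwarz and
Ray--Knight theorems \cite{RY}. So $L^x_t>0$ by \eqref{eq:regL}, unless
$g'(u+)=0$. The image under $g$ of the set of such $u$ is Lebesgue-null.

\subsection{Proof for a general diffusion}

Let $A^0:=\int1_{\mathcal R\cup Q}(X)\,\dd A$, and let $\pi$ be the sum of all
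the measures $\pi_O$ and the counting measure on $Q$. We have checked the
assumptions of Theorem~\ref{thm:explicit}(d). By \eqref{eq:K} and
\eqref{eq:pos}, $A^+-A^-$ is the first term of \eqref{eq:Gamma}. For
$x\in\mathcal J$ the pair $(p^x,q^x)$ is constant, so by homogeneity
\[
\int_0^t\Phi(p^x,q^x)\,\dd\lambda^x=\Phi(L^x_t,L^{x-}_t).
\]
Finally, all spatial jumps of $L$ occur a.s.\ in a deterministic countable set,
and hence in $\mathcal J$. This proves Theorem~\ref{thm:diff}. \qed

\begin{proof}[Proof of Corollary \ref{cor:diff}]
(i) By Theorem~\ref{thm:all}(ii), $\qv X/c$ is a centering if and only if
$\Gamma\equiv0$. The first term of \eqref{eq:Gamma} changes only when
$X\in K\setminus Q$. The second changes only when $X\in\mathcal J$, and
$\mathcal J$ is disjoint from $K\setminus Q$. So $\Gamma\equiv0$ exactly when
both terms vanish. It remains to recall that $\Phi<0$ off the diagonal.

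(ii) By the Yamada--Watanabe theorem \cite[Section~IX.3]{RY}, equation
\eqref{eq:sde} is well posed and defines a diffusion. The occupation formula
gives $L^y_t=0$ for a.e.\ $y\in\{\sigma=0\}$ and
\[
\int_{\{\sigma\ne0\}}L^y_t\,\sigma(y)^{-2}\,\dd y\le t .
\]
If $\sigma(x)=0$, then $\sigma(y)^2=O(|y-x|)$, which forces
$L^x_t=L^{x-}_t=0$. If $\sigma(x)\ne0$, then $X$ spends no time at $x$, so
$L^x_t=L^{x-}_t$ by \eqref{eq:jumpL}. Thus the series in \eqref{eq:Gamma}
vanishes. The equation is non-degenerate near each point of $\{\sigma\ne0\}$,
so these points belong to $\mathcal R$, and \eqref{eq:pos} identifies the first
term.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The volatility will be a sum of narrow periodic spikes on widely separated
scales. For some values of $c$ the spikes randomize $Z$ before the drift can
act, and for others they are invisible. For $k\ge1$ let
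\[
d_k:=2^{-3^k},\qquad\epsilon_k:=2^{-k-4},\qquad a_k:=2^kd_k^{1/2},
\]
and define
\[
\sigma:=\sum_{k\ge1}\sigma_k,\qquad
\sigma_k(t):=a_k\Bigl(1-\frac{\operatorname{dist}(t,d_k\mathbb Z)}{\epsilon_kd_k}\Bigr)_+ .
\]
For $\gamma<1/2$ the $\gamma$-H\"older constant of $\sigma_k$ is at most
$a_k(\epsilon_kd_k)^{-\gamma}\le2^{2k+4}d_k^{1/2-\gamma}$, which is summable.
So $\sigma$ has the required regularity. It is positive on a dense open set.

By \eqref{eq:dec}, the variables $\TV^c(X,1)-\qv X_1/c$ are bounded in $L^2$ and
have mean $\int_0^1\E Z_t\,\dd t+O(c)$. It is therefore enough to show that
$\int_0^1\E Z_t\,\dd t$ has no limit. For fixed $t$ consider the reversed path
\[
w(s):=X_{t-s}-X_t=\hat M_s-s,\qquad\hat M_s:=M_{t-s}-M_t,\qquad0\le s\le t .
\]
The process $\hat M$ is a Brownian motion run with the deterministic clock
$\int_{t-s}^t\sigma^2$. The relay $\vartheta_t^{X_t-rc}$ equals $1$ if $w$ first
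leaves $(-rc;(1-r)c)$ at the bottom, and $-1$ if it first leaves at the top.

\subsection{Scales dominated by the noise}

Let $d:=d_k$, $c:=2^{k/4}d$ and $t\ge d$. The variance of $\hat M_d$ is at least
$\frac23a_k^2\epsilon_kd=2^kd^2/24$. Hence, uniformly in $t$,
\[
\PP(|\hat M_d|\le2c)\le\eta_k,\qquad\text{where }\eta_k=O(2^{-k/4}).
\]
On $[0;d]$ we have $\hat M-d\le w\le\hat M$. If $\hat M$ reaches $-rc$ before
$(1-r)c$ and by time $d$, then $w$ leaves at the bottom. This has probability at
least $1-r-\eta_k$. If $r>d/c$ and $\hat M$ reaches $(1-r)c+d$ before $-rc+d$
and by time $d$, then $w$ leaves at the top. This has probability at least
$r-d/c-\eta_k$. Therefore, for all $r\in(0;1)$,
\[
\bigl|\E\vartheta_t^{X_t-rc}-(1-2r)\bigr|\le2d/c+2\eta_k .
\]
By Fact~\ref{fact:relay}, $\int_0^1\E Z_t\,\dd t\to0$ along this sequence of
$c$.

\subsection{Scales dominated by the drift}

Now let $c:=d_k^2$. Let $I_k$ be the set of $t\in[2c;1]$ such that $[t-2c;t]$
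misses the supports of $\sigma_1,\dots,\sigma_k$. Then
\[
\Leb(I_k)\ge1-2c-\sum_{j\le k}\bigl(2\epsilon_j+2c(1+1/d_j)\bigr)\ge\tfrac78-o(1).
\]
For $t\in I_k$ we have $\sigma\le\sum_{j>k}a_j=O(2^kd_k^{3/2})$ on $[t-2c;t]$.
So the variance of $\hat M_{2c}$ is $O(4^kd_k)\,c^2=o(c^2)$. By Doob's
inequality and \eqref{eq:up}, $\E Z_t\to1$ uniformly in $t\in I_k$. Since
$Z\ge-1$ elsewhere,
\[
\liminf_{k\to\infty}\int_0^1\E Z_t\,\dd t\ge\tfrac78-\tfrac18=\tfrac34
\]
along this sequence. The two sequences give different limit points, which
proves the theorem. \qed

\end{document}
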